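\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,braket,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}

\title{The Capacity of Classical Summation over a Quantum MAC:\\ A Short Proof by Random Graph States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\Sigma$-QMAC, $K$ data streams over $\F_d$ are replicated among $S$ servers, $T$ entangled quantum systems are shared by prescribed subsets of the servers, and a receiver must recover the sum of the streams without error. Yao and Jafar determined the download-cost region, and hence the capacity, for every pattern of replication and entanglement. This paper gives a short, self-contained proof of their theorem. The converse is a dimension count. For achievability, each quantum system is prepared in a random graph state, the receiver applies a random linear map to her measurement outcomes, and one union bound shows that some choice works for all data. The proof uses no entropy, stabilizer formalism, Reed--Solomon codes, field extensions or network coding theorems.
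\end{abstract}

\section{Introduction}
Entanglement among transmitters can lower the cost of computing a function of their data, even if the receiver shares none of it. The $\Sigma$-QMAC of Yao and Jafar \cite{YJ} is a setting where this saving is known exactly. A receiver, Alice, wants the sum of several data streams, each stored at some of the servers. Certain subsets of servers, called cliques, hold entangled systems. The servers act locally on their shares and send them to Alice.

The main theorem of \cite{YJ} has a simple reading. Suppose a clique sends $n$ qudits, of which $b$ come from servers that store a given stream. Then the clique is worth $\min\{n,2b\}$ symbols to that stream. Asymptotically, Alice can compute $L$ sums precisely when every stream collects a worth of at least $L$ from all the cliques together.

The proof in \cite{YJ} combines results from quantum Shannon theory, quantum error correction, algebraic coding and network coding. Our aim is to show that elementary linear algebra and a union bound are enough.

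\section{Relationship to Prior Works}
{\bf Connection to the original proof:} The theorem is due to Yao and Jafar \cite{YJ}. We keep their cut in the converse, and their architecture of linear precoding, linear quantum channels and a common linear decoder. Later works treat erasures \cite{YJerasure} and more general linear functions \cite{YJvector,Hu,MR}. We are not aware of another proof of the theorem for arbitrary replication and entanglement patterns.

\medskip\noindent
{\bf Connection to graph states and the $N$-sum box:} Lemma~\ref{lem:graph} is a standard property of qudit graph states \cite{SW,Keet}, which we prove directly. It gives a special case of the $N$-sum box of Allaix et al.\ \cite{box}, which builds on work of Song and Hayashi \cite{SH}. Boxes specified by a symmetric matrix, as ours are, already appear in an example in \cite{YJ}.

\medskip\noindent
{\bf Connection to random coding:} Union bounds over random graphs have been used for quantum error correction \cite{KW} and secret sharing \cite{MMP}. Random linear maps are a standard tool for distributed sums \cite{KM} and multicast \cite{Ho}. Our step is to draw the graphs and the decoder together, so that a single estimate handles all cliques and all streams (Lemma~\ref{lem:random}).

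\medskip\noindent
{\bf Connection to deterministic dense coding:} Bounding the number of distinguishable messages by a dimension is a familiar technique. See Nayak \cite{Nayak} and, for dense coding, Wu et al.\ \cite{Wu}. We apply it to a tensor product with one factor per clique.

\section{Overview of Contribution}
The whole proof is in Sections~\ref{sec:converse} and~\ref{sec:ach}, and it invokes none of the results cited above. Table~\ref{tab:compare} shows what it replaces.

\begin{table}[h]
\centering\small
\begin{tabular}{p{2.5cm}|p{7.2cm}|p{4.5cm}}
Step & Proof in \cite{YJ} & This proof\\\hline
Converse & Dense coding capacity, von Neumann entropy inequalities, conditional independence of outcomes, chain rule & The dimension of a subspace\\\hline
Linear channel & The $N$-sum box, from the stabilizer formalism & One change of variable\\\hline
Code design & Extension fields, dual Reed--Solomon codes, the CSS construction, sum-network duality, multicast capacity via Schwartz--Zippel & One union bound over $\F_d$\\\hline
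\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab:compare}
\end{table}

The saving in code design comes from asking for less. In \cite{YJ}, each clique first receives a channel of optimal rank on every subset of its qudits, and a network code is then built on top. We ask only that no nonzero linear combination of Alice's outputs be blind to a stream. For a random code, the part of such a combination that comes from one clique is blind with probability at most $d^{-n}+d^{-2b}$. These two terms produce the minimum in $\min\{n,2b\}$. The price is that our entangled states are not explicit, whereas those of \cite{YJ} are.

\medskip\noindent
{\it Notation:} $[n]=\{1,\dots,n\}$, and $\F_d$ is the field with $d$ elements. A qudit has orthonormal basis $\{\ket{a}\}_{a\in\F_d}$. Vectors are columns, and $\top$ denotes transposition. A vector is \emph{supported on} $B$ if its coordinates outside $B$ are zero, and it \emph{vanishes on} $B$ if its coordinates in $B$ are zero.

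\section{Problem Formulation}
We use the model of \cite{YJ}.

\subsection{$\Sigma$-QMAC and Coding Schemes}
There are $S$ servers, $K$ streams and $T$ cliques. Stream $k\in[K]$ is stored at the servers in $\cW(k)\subseteq[S]$, and clique $t\in[T]$ consists of the servers in $\cE(t)\subseteq[S]$. A scheme with batch size $L\ge1$ acts on data $w_1,\dots,w_K\in\F_d^L$ as follows.
\begin{enumerate}
\item Systems $\cQ_1,\dots,\cQ_T$ are prepared in a state $\rho_1\otimes\dots\otimes\rho_T$ that does not depend on the data. Server $s\in\cE(t)$ holds a subsystem $\cQ_{t,s}$ of $\cQ_t$, of dimension $\delta_{t,s}\ge 1$.
\item Server $s$ applies to each $\cQ_{t,s}$ a unitary determined by $(w_k: s\in\cW(k))$, and sends it to Alice.
\item Alice measures each $\cQ_t$ separately with a POVM and outputs a function of the outcomes.
\end{enumerate}
For all data, the output must equal $w_1+\dots+w_K$ with probability one.

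\subsection{Feasible Region and Capacity}
Let $\Gamma=\sum_t|\cE(t)|$. A tuple $\bm\Delta=(\Delta_{t,s})_{t\in[T],s\in\cE(t)}\in\mathbb{R}_+^\Gamma$ is \emph{feasible} if some scheme has $\log_d\delta_{t,s}\le L\Delta_{t,s}$ for all $t,s$. The region $\cD$ is the closure of the set of feasible tuples. The capacity $C$ is the supremum of $L/\sum_{t,s}\log_d\delta_{t,s}$ over all schemes, and is $0$ if there are none. Directly from these definitions,
\begin{equation}\label{eq:C}
C=\Big(\min_{\bm\Delta\in\cD}\ \sum_{t,s}\Delta_{t,s}\Big)^{-1},
\end{equation}
where the minimum over an empty set is $\infty$.

\section{Results}
For $k\in[K]$ define
\begin{equation}
f_k(\bm\Delta)=\sum_{t\in[T]}\min\Big\{\sum_{s\in\cE(t)}\Delta_{t,s},\ \ 2\!\!\sum_{s\in\cE(t)\cap\cW(k)}\!\!\Delta_{t,s}\Big\}.
\end{equation}
This function is continuous and nondecreasing in each coordinate, and $f_k(m\bm\Delta)=mf_k(\bm\Delta)$ for $m\ge0$.

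\begin{theorem}[Yao and Jafar \cite{YJ}]\label{thm:main}
For every finite field $\F_d$ and all $\cW,\cE$,
\begin{equation}\label{eq:region}
\cD=\big\{\bm\Delta\in\mathbb{R}_+^\Gamma:\ f_k(\bm\Delta)\ge1\ \text{ for all }k\in[K]\big\},
\end{equation}
and the capacity is given by \eqref{eq:C} with this region.
\end{theorem}

The proof has two by-products, which are derived in the appendices and are not needed for the theorem. The first also follows from the construction in \cite{YJ}.

\begin{corollary}[Exact attainment]\label{cor:exact}
Every rational point of $\cD$ is feasible. In particular, if $C>0$ then some scheme has rate exactly $C$.
\end{corollary}

\begin{corollary}[Joint processing]\label{cor:joint}
Keep the initial state a product over the cliques, but allow each server one joint unitary on all its subsystems, and allow Alice one joint measurement. Then the region is still \eqref{eq:region}.
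\end{corollary}

\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:converse}
Fix a scheme and a stream $k$. We may take each $\rho_t$ to be a pure state $\ket{\psi_t}$, because replacing $\rho_t$ by an eigenvector with positive eigenvalue creates no new possible outcomes. Set all other streams to zero, so that Alice must output $w=w_k$. Let
\[
\gamma_t=\prod_{s\in\cE(t)}\delta_{t,s},\qquad \beta_t=\prod_{s\in\cE(t)\cap\cW(k)}\delta_{t,s}.
\]
The servers of clique $t$ that do not store stream $k$ apply a unitary $U_t$ that does not depend on $w$. So for every $w$, the received state of $\cQ_t$ lies in the subspace
\[
\cV_t=\big\{(X\otimes U_t)\ket{\psi_t}:\ X\in\mathbb{C}^{\beta_t\times\beta_t}\big\}\subseteq\mathbb{C}^{\gamma_t},
\]
whose dimension is at most $\min\{\gamma_t,\beta_t^2\}$.

Let $\ket{\phi_w}$ be the whole received state, and let $\Pi$ be the projector onto $\cV_1\otimes\dots\otimes\cV_T$. Then $\ket{\phi_w}\!\bra{\phi_w}\preceq\Pi$. Alice's output is the outcome of a POVM $\{\Lambda_w\}_{w\in\F_d^L}$ and is always correct, so
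\begin{equation}\label{eq:count}
d^L=\sum_w\bra{\phi_w}\Lambda_w\ket{\phi_w}\le\sum_w\tr(\Pi\Lambda_w)=\tr\Pi\le\prod_t\min\{\gamma_t,\beta_t^2\}.
\end{equation}
Taking logarithms and dividing by $L$ gives $f_k(\bm\Delta)\ge1$ for every feasible $\bm\Delta$. By continuity this holds on all of $\cD$. \qed

\section{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}
\subsection{Prerequisite: Graph States}
Fix a nontrivial character $\chi$ of the additive group of $\F_d$. Thus $\chi(a+b)=\chi(a)\chi(b)$, and $\sum_{u\in\F_d^n}\chi(y^\top u)=0$ for every nonzero $y\in\F_d^n$. For $A\in\F_d^{n\times n}$ and $x,y,z\in\F_d^n$, define states and operators on $n$ qudits by
\[
\ket{A,y}=d^{-n/2}\sum_{u\in\F_d^n}\chi(u^\top Au+y^\top u)\ket{u},\qquad P(x,z)\ket{u}=\chi(z^\top u)\ket{u-x}.
\]
The operator $P(x,z)$ is a tensor product of single-qudit unitaries, the $i$th of which depends only on $(x_i,z_i)$.

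\begin{lemma}\label{lem:graph}
The states $\ket{A,y}$, $y\in\F_d^n$, form an orthonormal basis. With $G=A+A^\top$, the state $P(x,z)\ket{A,0}$ equals $\ket{A,Gx+z}$ up to a phase.
\end{lemma}
\begin{proof}
We have $\braket{A,y'|A,y}=d^{-n}\sum_u\chi((y-y')^\top u)$, which gives the first claim. For the second, substitute $u=v+x$ in $P(x,z)\ket{A,0}=d^{-n/2}\sum_u\chi(u^\top Au+z^\top u)\ket{u-x}$, and use
\[
u^\top Au+z^\top u=v^\top Av+(Gx+z)^\top v+(x^\top Ax+z^\top x).\qedhere
\]
\end{proof}

\subsection{Random Choice of the States and the Decoder}
Fix an integer $c$ with $d^c\ge2^TK$. For instance, $c=T+K$ will do.

\begin{lemma}\label{lem:random}
Suppose the sets $B_{t,k}\subseteq[n_t]$ satisfy $\sum_t\min\{n_t,2|B_{t,k}|\}\ge L+c$ for all $k\in[K]$. Then there are matrices $A_t\in\F_d^{n_t\times n_t}$ and $V_t\in\F_d^{L\times n_t}$ such that, with $G_t=A_t+A_t^\top$, for every $k$ each vector in $\F_d^L$ can be written as
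\begin{equation}\label{eq:onto}
\sum_tV_t(G_tx_t+z_t),\qquad\text{where }x_t,z_t\in\F_d^{n_t}\text{ are supported on }B_{t,k}.
\end{equation}
\end{lemma}
\begin{proof}
Choose all entries of all $A_t$ and $V_t$ independently and uniformly. For each $k$, the vectors \eqref{eq:onto} form a subspace. If it is proper, some nonzero $\lambda\in\F_d^L$ is orthogonal to it. Put $u_t=V_t^\top\lambda$. Since $\lambda^\top V_t(G_tx_t+z_t)=(G_tu_t)^\top x_t+u_t^\top z_t$, orthogonality means that for every $t$,
\begin{equation}\label{eq:bad}
u_t\text{ and }G_tu_t\text{ both vanish on }B_{t,k}.
\end{equation}

Fix $k$, $\lambda\neq0$ and $t$, drop the subscripts, and let $b=|B|$. The vector $u$ is uniform on $\F_d^n$ and independent of $A$. It is zero with probability $d^{-n}$, and it vanishes on $B$ with probability $d^{-b}$. Condition on a nonzero value of $u$ that vanishes on $B$, and pick $j$ with $u_j\ne0$, so that $j\notin B$. For $i\in B$, the coordinate $(Gu)_i$ equals $A_{ij}u_j$ plus terms that involve none of the entries $A_{i'j}$, $i'\in B$. These $b$ coordinates are therefore independent and uniform, and they all vanish with probability $d^{-b}$. Hence \eqref{eq:bad} has probability at most
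\[
d^{-n}+d^{-2b}\le2\,d^{-\min\{n,2b\}}.
\]

For fixed $k$ and $\lambda$, the events \eqref{eq:bad} are independent across $t$, so they all occur with probability at most $2^Td^{-L-c}$. There are fewer than $Kd^L$ pairs $(k,\lambda)$. The probability that the conclusion fails is thus less than $2^TKd^{-c}\le1$.
\end{proof}

\subsection{Proof of Achievability}
Let $\bm\Delta$ belong to the right side of \eqref{eq:region}, and let $L\ge1$. Let $\cQ_{t,s}$ consist of
\[
n_{t,s}=\lceil(L+c)\Delta_{t,s}\rceil
\]
qudits. Number the qudits of $\cQ_t$ from $1$ to $n_t=\sum_sn_{t,s}$, and let $B_{t,k}$ be the set of those held by servers in $\cW(k)$. Then
\[
\sum_t\min\{n_t,2|B_{t,k}|\}\ge(L+c)f_k(\bm\Delta)\ge L+c,
\]
so Lemma~\ref{lem:random} supplies matrices $A_t,V_t$. For each $k$ and each value of $w_k$, fix in advance a representation
\[
w_k=\sum_tV_t(G_tx_{t,k}+z_{t,k}),\qquad x_{t,k},z_{t,k}\text{ supported on }B_{t,k}.
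\]

Prepare $\cQ_t$ in the state $\ket{A_t,0}$. The servers apply $P(x_t,z_t)$ to it, where $x_t=\sum_kx_{t,k}$ and $z_t=\sum_kz_{t,k}$. This is an allowed encoding, since stream $k$ contributes to a coordinate only if the server holding that qudit stores stream $k$. Alice measures $\cQ_t$ in the basis $\{\ket{A_t,y}\}_y$. By Lemma~\ref{lem:graph} she obtains $y_t=G_tx_t+z_t$ with certainty. She outputs
\[
\sum_tV_ty_t=\sum_k\sum_tV_t(G_tx_{t,k}+z_{t,k})=\sum_kw_k.
\]
So the tuple $(n_{t,s}/L)_{t,s}$ is feasible. It tends to $\bm\Delta$ as $L\to\infty$, which shows that $\bm\Delta\in\cD$. \qed

\begin{remark}
The channel of clique $t$ has transfer matrix $[\,G_t\ \ I\,]$ with $G_t$ symmetric, so it is an $N$-sum box in the sense of \cite{box}. The proof therefore also recovers the finding of \cite{YJ} that such boxes suffice for every $\Sigma$-QMAC.
\end{remark}

\section{Example}
We illustrate condition \eqref{eq:bad} on the running example of \cite{YJ}, where $\cW=(\{1,2\},\{1,3\},\{2,3\},\{4\})$ and all four servers form one clique. The constraints in \eqref{eq:region} force $\Delta_{1,4}\ge1/2$ and $\Delta_{1,1}+\Delta_{1,2}+\Delta_{1,3}\ge3/4$, so $C\le4/5$.

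Give qudits $1,2,3$ to servers $1,2,3$, and qudits $4,5$ to server $4$. Take the $5$-cycle, so that $A_{i,i+1}=1$, the other entries are zero, and $(Gu)_i=u_{i-1}+u_{i+1}$ with indices modulo $5$. Write $e_i$ for the standard basis vectors. For the sets $B=\{1,2\},\{1,3\},\{2,3\},\{4,5\}$, the solutions of \eqref{eq:bad} are the multiples of
\[
e_4,\qquad e_2-e_4-e_5,\qquad e_5,\qquad e_2,
\]
respectively. Let $Vy=(y_1,\ y_3,\ y_4-y_2,\ y_5-y_2)^\top$. For $\lambda\ne0$, the vector $u=V^\top\lambda$ is nonzero and satisfies $u_2+u_4+u_5=0$, so it is not one of these solutions. Thus five qudits deliver four sums over any field, and $C=4/5$.

\section{Conclusion}
The quantity $\min\{n,2b\}$ arises once on each side of the proof. In the converse it bounds the logarithm of the dimension that a stream can reach within a clique. In the achievability it is the exponent of the probability that a random linear measurement misses the stream. The argument uses the fact that every stream enters the desired function in the same way, so that one surjectivity condition per stream suffices. General linear functions \cite{YJvector,Hu,MR} require alignment between different streams, and we do not address them.

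\appendix
\section{Proof of Corollary \ref{cor:exact}}
Let $\bm\Delta\in\cD$ be rational, and choose $m\ge1$ such that all $n_{t,s}=m\Delta_{t,s}$ are integers. Run Section~\ref{sec:ach} with these $n_{t,s}$ over $\F_q$, where $q=d^e>2^TK$, taking $L=m$ and $c=0$. The event \eqref{eq:bad} is unchanged when $\lambda$ is multiplied by a nonzero scalar, so only $(q^m-1)/(q-1)$ vectors $\lambda$ enter the union bound. The failure probability is then less than $2^TK/(q-1)\le1$. Since $\F_q\cong\F_d^e$ as additive groups, the resulting scheme computes $em$ sums over $\F_d$ with $\log_d\delta_{t,s}=em\Delta_{t,s}$. So $\bm\Delta$ is feasible.

Finally, \eqref{eq:region} is a polyhedron given by finitely many linear inequalities with integer coefficients. If it is nonempty, the minimum in \eqref{eq:C} is attained at a rational point. \qed

\section{Proof of Corollary \ref{cor:joint}}
Only the converse needs proof, and we keep the notation of Section~\ref{sec:converse}. Let $\mathcal{H}$ be the space of all subsystems held by servers in $\cW(k)$, of dimension $\prod_t\beta_t$. Across the cut between these servers and the rest, $\ket{\psi_t}$ has Schmidt rank at most $\min\{\beta_t,\gamma_t/\beta_t\}$. So the initial state lies in $\mathcal{H}\otimes\cV$ for some subspace $\cV$ of dimension at most $\prod_t\min\{\beta_t,\gamma_t/\beta_t\}$.

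The other servers apply a unitary $U$ that does not depend on $w$. Hence every $\ket{\phi_w}$ lies in $\mathcal{H}\otimes U\cV$, whose dimension is at most $\prod_t\min\{\beta_t^2,\gamma_t\}$. With $\Pi$ the projector onto this space, \eqref{eq:count} holds for any POVM. \qed

\end{document}
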